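\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE\bf Complete and Reduced Convex Bodies\\[2mm] and their Minkowski Asymmetry}

\vspace*{3cm}

\begin{minipage}{0.9\textwidth}
{\sc Abstract.}
In every normed space, a body of constant width is both complete and reduced. Brandenberg, Gonz\'alez Merino, Jahn, and Martini asked whether the converse holds. We show that it fails in every dimension $d\ge 3$, and we use the Minkowski asymmetry to determine by how much. If the dimension is unrestricted, the diameter-width ratios of complete and reduced bodies of asymmetry $\sigma>1$ are exactly the numbers in $[1,\frac{\sigma+1}{2})$. In dimension $d$, the supremum of the ratio is $\frac d2-O(\sqrt d)$, which to first order is the same as for bodies that are only complete.
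\end{minipage}
\end{center}
\end{titlepage}

\section{Introduction}

Bodies of constant width have been studied through their extremal properties for more than a century. A convex body is \emph{complete} if it cannot be enlarged without increasing its diameter, and it is \emph{reduced}, a notion due to Heil \cite{heil}, if it cannot be made smaller without decreasing its minimal width. Constant width implies both properties. In Euclidean spaces and in normed planes, completeness alone implies constant width, but in general normed spaces of dimension at least three it does not \cite{eggleston,meissner}. Reducedness alone is insufficient already for the equilateral triangle. Each of the two classes has a large literature (see \cite{bg17,morenoSchneider} for complete and \cite{averkovMartini,hunting,lassakMartini} for reduced bodies).

Brandenberg, Gonz\'alez Merino, Jahn, and Martini \cite{bgjm} asked whether the two properties together characterize constant width:
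\begin{center}
\emph{Is a complete, reduced set necessarily of constant width?}
\end{center}
They gave a positive answer in several cases, among them simplices and bodies with a smooth extreme point. To our knowledge, the general question has remained open.

Constant width means that diameter and minimal width agree, so the question asks for the best inequality between these two radii. We approach it with the idea of Brandenberg and K\"onig \cite{bk} that the constant in such an inequality should be expressed by the Minkowski asymmetry $s(K)$ of the body, with the dimension entering only through $s(K)\le d$ (see \cite{bgg,xiongFreund} for recent work in this direction). For complete bodies, this has been carried out: Richter's bound $\frac{d+1}2$ for the diameter-width ratio \cite{richter} was sharpened to $\frac{s(K)+1}{2}$ by Brandenberg, von Dichter, and Gonz\'alez Merino \cite{bdg}, building on \cite{bg17}. A positive answer to the question would mean that reducedness lowers this bound to $1$.

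We prove that the answer is negative in every dimension $d\ge3$. In $\R^3$, a twisted triangular prism is a counterexample for a suitable norm. We then show that reducedness does not lower the bound $\frac{s(K)+1}2$ at all. It only makes the inequality strict for $s(K)>1$, and every smaller ratio occurs, for every value of the asymmetry. Finally, we construct complete and reduced polytopes in $\R^d$ with ratio at least $\frac{d-1}2-\sqrt d$, so that Richter's bound is asymptotically sharp within this class, too.

The asymmetry also guides the constructions. For a polytope, completeness is a condition on the facets and reducedness is a condition on the vertices. We build polytopes which are very asymmetric in the direction of every facet, while every vertex can be exposed in a direction in which the polytope is symmetric. The norm is chosen afterwards.

Section~\ref{sec:prelim} collects the definitions and the known facts that we need. Section~\ref{sec:gauge} determines the ratios that a given polytope can attain and provides three families of examples. Each of the remaining sections treats one of the results just described.

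\section{Definitions and Preliminaries}\label{sec:prelim}

We begin with notation. Let $d\ge2$ and let $\CC_0^d$ be the family of compact convex subsets of $\R^d$ with non-empty interior. We write $[m]:=\{1,\dots,m\}$, $e_i$ for the standard unit vectors, and $h(K,u):=\max\{u^Tx: x\in K\}$ for the support function. The width of $K$ in direction $u$ is $h(K-K,u)=h(K,u)+h(K,-u)$. A vector $u$ \emph{exposes} $v\in K$ if $v$ is the only maximizer of $u^Tx$ over $K$.

If $K$ is a polytope with $0$ in its interior, then the vertices of its polar $K^\circ:=\{a: h(K,a)\le1\}$ are its outer facet normals, scaled such that $h(K,a)=1$. Throughout, the gauge body $C\in\CC_0^d$ is $0$-symmetric, and $\|\cdot\|_C$ is the norm with unit ball $C$.

\subsection{Radii and Asymmetry}

\begin{definition}[Radii]
For a convex body $K\subset\R^d$, the \emph{diameter} and the \emph{width} are
\[
D(K,C):=\max_{u\ne0}\frac{h(K-K,u)}{h(C,u)},\qquad w(K,C):=\min_{u\ne0}\frac{h(K-K,u)}{h(C,u)} .
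\]
The \emph{circumradius} $R(K,C)$ is the least $\rho$ such that a translate of $\rho C$ contains $K$, and the \emph{inradius} $r(K,C)$ is the greatest $\rho$ such that a translate of $\rho C$ lies in $K$.
\end{definition}

Thus $D(K,C)=\max_{x,y\in K}\|x-y\|_C$, and $w(K,C)$ and $D(K,C)$ are the best constants in
\begin{equation}\label{eq:sandwich}
w(K,C)\,C\subset K-K\subset D(K,C)\,C .
\end{equation}

\begin{definition}[Minkowski asymmetry]
The \emph{Minkowski asymmetry} $s(K)$ of $K\in\CC_0^d$ is the least $\sigma$ such that a translate of $\sigma K$ contains $-K$. We call $K$ \emph{Minkowski centered} if $-K\subset s(K)K$.
\end{definition}

Every body has a Minkowski centered translate. Moreover, $1\le s(K)\le d$, and $s(K)=1$ holds exactly for symmetric $K$ \cite{gruenbaum}. The asymmetry links the four radii as follows.

\begin{proposition}[{The chain of Brandenberg and K\"onig \cite[Section 6]{bk}}]\label{prop:chain}
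Let $K\in\CC_0^d$. Omitting the arguments $K$ and $C$, we have
\[
2r\le w\le(1+s)r\le r+R\le\frac{1+s}{s}R\le D\le 2R .
\]
\end{proposition}

\subsection{Complete and Reduced Bodies}

\begin{definition}[Constant width, complete, reduced]
With respect to $C$, a body $K\in\CC_0^d$ is
\begin{enumerate}[a)]
\item \emph{of constant width} if $w(K,C)=D(K,C)$,
\item \emph{complete} if $D(K',C)>D(K,C)$ for every convex body $K'\supsetneq K$, and
\item \emph{reduced} if $w(K',C)<w(K,C)$ for every convex body $K'\subsetneq K$.
\end{enumerate}
\end{definition}

For complete bodies, a large part of the chain collapses. This is due to Brandenberg and Gonz\'alez Merino \cite{bg17}. We include the short argument.

\begin{lemma}[Asymmetry of complete bodies]\label{lem:inball}
Let $K\in\CC_0^d$ be complete and Minkowski centered. Then
\[
\frac{D(K,C)}{1+s(K)}\,C\subset K .
\]
In particular, $(1+s)r=r+R=\frac{1+s}{s}R=D$ in Proposition~\ref{prop:chain}.
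\end{lemma}

\begin{proof}
Let $s:=s(K)$ and scale such that $D(K,C)=1$. Since $\frac1sK\subset-K$, we have $(1+\frac1s)K\subset K-K\subset C$. Hence $\|x\|_C\le\frac{s}{1+s}$ for all $x\in K$. If $\|z\|_C\le\frac1{1+s}$, then $z$ is at distance at most $1$ from every point of $K$. So $\conv(K\cup\{z\})$ has diameter $1$, and completeness gives $z\in K$.
\end{proof}

The following descriptions of complete and of reduced polytopes are also known (cf.~\cite{morenoSchneider} and \cite{averkovMartini,lassakMartini}, respectively). All our examples rest on them, so we give proofs.

\begin{lemma}[Facets and vertices]\label{lem:polytopes}
Let $K\in\CC_0^d$ be a polytope, $D:=D(K,C)$, and $w:=w(K,C)$.
\begin{enumerate}[a)]
\item $K$ is complete if and only if $h(K-K,a)=D\,h(C,a)$ for every facet normal $a$ of $K$.
\item $K$ is reduced if and only if every vertex of $K$ is exposed by some $u$ with $h(K-K,u)=w\,h(C,u)$.
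\end{enumerate}
\end{lemma}

\begin{proof}
a) Assume the condition and let $x\notin K$. Then $a^Tx>h(K,a)$ for some outer facet normal $a$. If $y$ minimizes $a$ over $K$, then $a^T(x-y)>D\,h(C,a)$, so $\|x-y\|_C>D$. Hence $K$ is complete.

Conversely, let $K$ be complete and let $x$ be in the relative interior of the facet with outer normal $a$. For every $\varepsilon>0$, some point of $K$ is at distance more than $D$ from $x+\varepsilon a$. By compactness, there is $y\in K$ with $\|x-y\|_C=D$. Choose $u\ne0$ with $u^T(x-y)=D\,h(C,u)$. By \eqref{eq:sandwich}, this number equals $h(K-K,u)$. Thus $x$ maximizes $u$ over $K$, and $u$ is a positive multiple of $a$.

b) Assume the condition. A convex body $K'\subsetneq K$ misses a vertex of $K$. For the corresponding $u$ we get $h(K',u)<h(K,u)$, and therefore $w(K',C)<w$.

Conversely, let $K$ be reduced, let $v$ be a vertex, and let $u_0$ expose $v$. For small $\varepsilon>0$, the polytopes $K_\varepsilon:=\{x\in K: u_0^Tx\le u_0^Tv-\varepsilon\}$ contain all other vertices of $K$ and share one normal fan. So the polytopes $K_\varepsilon-K_\varepsilon$ share one finite set of unit facet normals. Since $wC\not\subset K_\varepsilon-K_\varepsilon$, one such normal $u$ satisfies
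\[
h(K_\varepsilon-K_\varepsilon,u)<w\,h(C,u)\le h(K-K,u)
\]
along a sequence $\varepsilon\to0$. In the limit we obtain $h(K-K,u)=w\,h(C,u)$. The strict inequality shows that $u$ or $-u$ exposes $v$.
\end{proof}

\section{Choosing the Gauge Body}\label{sec:gauge}

\subsection{The Gap of a Polytope}

We now fix the polytope and let the gauge body vary. The attainable ratios are described by a single affine invariant.

\begin{definition}[Gap]
Let $K\in\CC_0^d$ be a polytope. We define the norm
\[
N_K(x):=\max\left\{\frac{|a^Tx|}{h(K-K,a)}: a\text{ is a facet normal of }K\right\}.
\]
For a vertex $v$, let $A(v)$ be the set of all $y\in K$ which minimize over $K$ some $u$ that exposes $v$. The \emph{gap} of $K$ is
\[
\gamma(K):=\min_{v}\ \max_{y\in A(v)}\ \frac1{N_K(v-y)},
\]
where the minimum is taken over the vertices of $K$.
\end{definition}

The set $A(v)$ is a non-empty union of faces that do not contain $v$, so the maximum exists. Since $N_K\le1$ on $K-K$, we have $\gamma(K)\ge1$.

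\begin{theorem}[Attainable ratios of a polytope]\label{theo:gap}
Let $K\in\CC_0^d$ be a polytope and $\rho\ge1$. There is a gauge body $C$ for which $K$ is complete and reduced with $D(K,C)/w(K,C)=\rho$ if and only if $\rho\le\gamma(K)$. In this case one may take the polytope
\begin{equation}\label{eq:gauge}
C:=\rho(K-K)\cap\{x: N_K(x)\le1\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\rho\le\gamma(K)$ and define $C$ by \eqref{eq:gauge}. Then $K-K\subset C\subset\rho(K-K)$, so $D(K,C)\le1$ and $w(K,C)\ge\frac1\rho$. For a facet normal $a$, the bound $N_K\le 1$ on $C$ gives $h(C,a)\le h(K-K,a)$. Hence equality holds and $D(K,C)=1$. By Lemma~\ref{lem:polytopes}a), $K$ is complete.

For a vertex $v$, choose $y\in A(v)$ with $N_K(v-y)\le\frac1\rho$, and let $u$ expose $v$ and be minimized at $y$. Then $\rho(v-y)\in C$, and thus
\[
h(C,u)\ge\rho\,u^T(v-y)=\rho\,h(K-K,u).
\]
Therefore $w(K,C)=\frac1\rho$, and this value is attained in direction $u$. By Lemma~\ref{lem:polytopes}b), $K$ is reduced.

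For the converse, scale $C$ such that $D(K,C)=1$ and $w(K,C)=\frac1\rho$. Lemma~\ref{lem:polytopes}a) shows that $N_K\le1$ on $C$. Given a vertex $v$, take $u$ from Lemma~\ref{lem:polytopes}b) and let $p$ maximize $u$ over $\frac1\rho C$. By \eqref{eq:sandwich}, $p$ lies in $K-K$, and it maximizes $u$ there as well. So $p=v-y$ with $y\in A(v)$, and $N_K(v-y)\le\frac1\rho$.
\end{proof}

\begin{remark}[When the gap is trivial]
We have $N_K(v-y)=1$ exactly if $v$ and $y$ lie in the two supporting hyperplanes parallel to some facet. In a simplex, $A(v)$ is contained in the facet opposite to $v$. So simplices have gap $1$, and Theorem~\ref{theo:gap} recovers the result of \cite{bgjm} that complete and reduced simplices are of constant width.
\end{remark}

\subsection{Some Specific Polytopes}

We now estimate the gaps of the three families that will be used in the sequel. The first one starts from a triangular prism whose top is rotated against its bottom.

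\begin{lemma}[Twisted prism]\label{lem:prism}
Let $T\subset\R^3$ be the convex hull of
\[
\begin{array}{lll}
p_1=(3,-1,1),& p_2=(-2,3,1),& p_3=(-1,-2,1),\\
q_1=(3,-2,-1),& q_2=(-1,3,-1),& q_3=(-2,-1,-1).
\end{array}
\]
Then $\gamma(T)\ge\frac{16}{15}$.
\end{lemma}

\begin{proof}
The linear maps $x\mapsto(-x_1-x_2,x_1,x_3)$ and $x\mapsto(x_1,-x_1-x_2,-x_3)$ permute the six points and generate a group acting transitively on them. It therefore suffices to consider $v:=p_2$. Let $y:=\frac12(p_1+q_1)$. The following table lists the values of eight linear functionals.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|rrrrrr|r}
 & p_1&p_2&p_3&q_1&q_2&q_3& v-y\\ \hline
f_1=\frac13(-5,-1,2) & -4&3&3&-5&0&3& 15/2\\
f_2=\frac13(1,-4,2) & 3&-4&3&3&-5&0& -7\\
f_3=\frac13(4,5,2) & 3&3&-4&0&3&-5& 3/2\\
g_1=\frac13(-4,1,-2) & -5&3&0&-4&3&3& 15/2\\
g_2=\frac13(-1,-5,-2) & 0&-5&3&3&-4&3& -13/2\\
g_3=\frac13(5,4,-2) & 3&0&-5&3&3&-4& -3\\
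e_3 & 1&1&1&-1&-1&-1& 1\\ \hline
u=(-4,2,-1) & -15&13&-1&-15&11&7& 28
\end{array}
\]
By the last row, $u$ exposes $v$ and is minimized at $y$. Hence all six points are vertices, and $y\in A(v)$.

Each of $f_i$, $g_i$, $e_3$, and $-e_3$ attains its maximum at three vertices, which gives eight different facets. A $3$-polytope with six vertices has at most eight facets, so the list is complete. The width of $T$ is $8$ in the directions $f_i,g_i$ and $2$ in direction $e_3$. The last column now yields $N_T(v-y)=\frac{15}{16}$.
\end{proof}

\begin{lemma}[Bipyramids over the twisted prism]\label{lem:bipyramid}
Let $d\ge4$, $L:=T-\frac12e_3$, and
\[
T_d:=\conv\bigl((L\times\{0\})\cup\{(0,\pm e_j): j\in[d-3]\}\bigr)\subset\R^3\times\R^{d-3}.
\]
Then $\gamma(T_d)\ge\frac{16}{15}$.
\end{lemma}

\begin{proof}
The origin is interior to $L$, and $T_d^\circ=L^\circ\times[-1,1]^{d-3}$. So the facet normals of $T_d$ are the vectors $(a,b)$ with $a$ a vertex of $L^\circ$ and $b\in\{\pm1\}^{d-3}$. The width of $T_d$ in direction $(a,b)$ is $1+\max\{\alpha(a),1\}$, where $\alpha(a):=h(L,-a)$. From the table, $\alpha(a)$ equals $2$, $\frac75$, $3$, or $\frac13$ if $a$ is a positive multiple of $f_i$, $g_i$, $e_3$, or $-e_3$, respectively.

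Since these widths are at least $1+\alpha(a)$, we have $N_{T_d}(x,0)\le N_L(x)$ for all $x\in\R^3$. If $u$ exposes a vertex $v$ of $L$ and is minimized over $L$ at $y$, then $(u,0)$ exposes $(v,0)$ in $T_d$ and is minimized at $(y,0)$. Thus Lemma~\ref{lem:prism} covers the vertices of $L\times\{0\}$.

By symmetry, it remains to consider $v:=(0,e_j)$. Let $x:=p_1-\frac12e_3$. On $L$, the functional $\frac3{14}g_1$ has maximum $\frac57$ and minimum $-1$, the latter at $x$. Hence $(\frac3{14}g_1,e_j)$ exposes $v$ and is minimized at $y:=\frac12(x,-e_j)$. For every facet normal $(a,b)$,
\[
\frac{|(a,b)^T(v-y)|}{h(T_d-T_d,(a,b))}\le\frac{3+|a^Tx|}{2+2\max\{\alpha(a),1\}} .
\]
If $\alpha(a)\ge\frac75$, then $|a^Tx|\le\alpha(a)$, and the right hand side is at most $\frac{11}{12}$. Otherwise $a=-\frac23e_3$ and $|a^Tx|=\frac13$, so it equals $\frac56$. Both numbers are less than $\frac{15}{16}$.
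\end{proof}

Large gaps come from the next lemma. It turns asymmetry in the facet directions into a lower bound on the gap, provided that the vertices are exposed in directions of symmetry.

\begin{lemma}[Asymmetric facets and mirrored vertices]\label{lem:mirror}
Let $K\subset\R^k\times\R^n$ be a polytope with $0$ in its interior, $\lambda\in(0,1]$, and $\alpha\in\R$. Assume that
\begin{enumerate}[(1)]
\item $K$ is invariant under $(x,z)\mapsto(x,-z)$,
\item $\{0\}\times[-\lambda,\lambda]^n\subset K\subset\R^k\times[-1,1]^n$,
\item every vertex of $K$ is exposed by a vector of the form $(0,u)$, and
\item $h(K,-(a,b))\ge\alpha$ for every vertex $(a,b)$ of $K^\circ$.
\end{enumerate}
Then $\gamma(K)\ge\lambda\,\frac{1+\alpha}2$.
\end{lemma}

\begin{proof}
We may assume $\alpha\ge0$. Let $(0,u)$ expose the vertex $v=(x,z)$. By (1), it is minimized at $y:=(x,-z)$, so $y\in A(v)$ and $v-y=(0,2z)$. Let $(a,b)$ be a vertex of $K^\circ$. By (2), $\|b\|_1\le\frac1\lambda$ and $\|z\|_\infty\le1$, hence $|(a,b)^T(v-y)|\le\frac2\lambda$. By (4), the width of $K$ in direction $(a,b)$ is at least $1+\alpha$. Thus $N_K(v-y)\le\frac{2}{\lambda(1+\alpha)}$.
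\end{proof}

In the two remaining constructions, $c_1,\dots,c_m\in\R^{m-1}$ are the vertices of a simplex with $\sum_ic_i=0$. We identify $a\in\R^{m-1}$ with the vector $t:=(a^Tc_1,\dots,a^Tc_m)$, which ranges over the hyperplane $\sum_it_i=0$ of $\R^m$.

\begin{lemma}[Prescribed asymmetry]\label{lem:sigma}
Let $\sigma>1$, $m:=\lfloor3\sigma\rfloor+4$, $n\ge2m$, and $\max\{\frac12,\frac1\sigma\}\le\lambda<1$. Let $K\subset\R^{m-1}\times\R^n$ be the convex hull of the points
\[
(c_i,\ \pm e_i\pm\lambda e_{m+i}),\qquad\bigl(-\tfrac1\sigma c_i,\ \pm\lambda e_i\pm e_{m+i}\bigr),\qquad(0,z),
\]
where $i\in[m]$, all signs are chosen independently, and $z\in\{\pm\lambda\}^n$. Then
\[
s(K)=\sigma\qquad\text{and}\qquad\gamma(K)\ge\lambda\,\frac{1+\sigma}2 .
\]
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:mirror} with $\alpha=\sigma$. The polytope contains all points $(c_i,0)$ and the cube $\{0\}\times[-\lambda,\lambda]^n$. So $0$ is an interior point, and (1) and (2) hold.

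For (3), note that $K$ is invariant under sign changes of the last $n$ coordinates, so we may take all signs positive. The vector $(0,2e_i+e_{m+i})$ has value $2+\lambda$ at $(c_i,e_i+\lambda e_{m+i})$ and a smaller value at every other point of the first kind. Its values at points of the second and third kind are at most $2\lambda+1$ and $3\lambda$, respectively, which are smaller as well. In the same way, $(0,e_i+2e_{m+i})$ exposes $(-\frac1\sigma c_i,\lambda e_i+e_{m+i})$. Finally, $(0,e_1+\dots+e_n)$ exposes $(0,\lambda e_1+\dots+\lambda e_n)$, because $\lambda n>1+\lambda$.

For (4), the polar $K^\circ$ consists of all $(t,b)$ with $\sum_it_i=0$, $\lambda\|b\|_1\le1$, and
\[
t_i+|b_i|+\lambda|b_{m+i}|\le1,\qquad-\frac{t_i}\sigma+\lambda|b_i|+|b_{m+i}|\le1\qquad(i\in[m]).
\]
Let $(t,b)$ be a vertex of $K^\circ$, without loss of generality with $b\ge0$. Then each triple $(t_i,b_i,b_{m+i})$ belongs to the tetrahedron
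\[
\Delta:=\Bigl\{(\tau,\xi,\eta):\ \xi,\eta\ge0,\ \ \tau+\xi+\lambda\eta\le1,\ \ -\frac\tau\sigma+\lambda\xi+\eta\le1\Bigr\}.
\]
Two vertices of $\Delta$ are $(1,0,0)$ and $(-\sigma,0,0)$. Of the other two, one has $\xi=\frac{1+\sigma}{1+\sigma\lambda}>1$ and one has $\eta=\frac{1+\sigma}{\lambda+\sigma}>1$.

The point $(t,b)$ is also a vertex of $K^\circ\cap\{b\ge0\}$. This set is the intersection of the product $\Delta^m\times[0,\infty)^{n-2m}$ with one hyperplane and one half-space. Hence $(t,b)$ lies in a face of the product of dimension at most two, and at most two of the $m$ triples are not vertices of $\Delta$. Since $\|b\|_1\le\frac1\lambda\le2$, at most one triple is a vertex with $\xi>1$ or $\eta>1$. So at least $m-3$ triples are equal to $(1,0,0)$ or $(-\sigma,0,0)$. If all of these were $(1,0,0)$, then $\tau\ge-\sigma$ on $\Delta$ would give
\[
0=\sum_it_i\ge m-3-3\sigma>0 .
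\]
Therefore $t_i=-\sigma$ for some $i$. As $(c_i,0)\in K$, this proves (4) and the bound on the gap.

It remains to compute $s(K)$. Suppose $-K\subset c+\sigma'K$. Since $0\in K^\circ$, some vertex $q$ of $K^\circ$ has $q^Tc\le0$. Then $\sigma\le h(K,-q)\le\sigma'$, which shows $s(K)\ge\sigma$.

For the reverse inequality we verify $-\frac1\sigma K\subset K$. Let
\[
Z_i:=\{\xi e_i+\eta e_{m+i}:|\xi|,|\eta|\le\lambda\}.
\]
The polytope $K$ contains $\{c_i\}\times Z_i$ and $\{-\frac1\sigma c_i\}\times Z_i$, and thus $\{\theta c_i\}\times Z_i$ for all $\theta\in[-\frac1\sigma,1]$. Because $\frac1\sigma\le\lambda$, multiplication by $-\frac1\sigma$ maps the points of the first kind into $\{-\frac1\sigma c_i\}\times Z_i$ and those of the second kind into $\{\frac1{\sigma^2}c_i\}\times Z_i$. The points of the third kind are mapped into the cube.
\end{proof}

The last construction gives up the exact control of $s(K)$ and in return needs far fewer mirror coordinates.

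\begin{lemma}[Simplices with doubled vertices]\label{lem:doubled}
Let $n\ge2$, $2\le m\le n^2$, and $0<\varepsilon<\frac13$. Then there is a polytope $K\in\CC_0^{m-1+n}$ with
\[
\gamma(K)\ge\frac{m-n}2-m\varepsilon .
\]
\end{lemma}

\begin{proof}
Choose a map $g:[m]\to[n]$ that takes each value at most $n$ times. Since $n\ge2$, there are Euclidean unit vectors $z_1,\dots,z_m\in\R^n$ with $\|z_i-e_{g(i)}\|_1\le\varepsilon$ and $z_i\ne\pm z_j$ for $i\ne j$. Let $\lambda:=1-\varepsilon$ and
\[
K:=\conv\bigl(\{(c_i,\pm z_i): i\in[m]\}\cup(\{0\}\times\{\pm\lambda\}^n)\bigr).
\]
As before, $0$ is an interior point, and conditions (1) and (2) of Lemma~\ref{lem:mirror} hold. The vector $(0,\pm z_i)$ exposes $(c_i,\pm z_i)$, because $|z_i^Tz_j|<1$ for $j\ne i$ and $\lambda\|z_i\|_1\le1-\varepsilon^2$. For $u\in\{\pm1\}^n$, the vector $(0,u)$ exposes $(0,\lambda u)$, because $\lambda n>1+\varepsilon\ge\|z_i\|_1$. This is (3).

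The polar $K^\circ$ is given by $\sum_it_i=0$, $\lambda\|b\|_1\le1$, and $t_i\le1-|z_i^Tb|$ for $i\in[m]$. If $(t,b)$ is a vertex, then $t$ is an extreme point of the section of $K^\circ$ with this fixed $b$. Hence there is an index $l$ such that $t_i=1-|z_i^Tb|$ for all $i\ne l$. Moreover,
\[
\sum_{i=1}^m|z_i^Tb|\le\sum_{i=1}^m\bigl(|b_{g(i)}|+\varepsilon\|b\|_1\bigr)\le\frac{n+m\varepsilon}\lambda .
\]
Since $(c_l,0)\in K$, we obtain
\[
h(K,-(t,b))\ge-t_l=\sum_{i\ne l}\bigl(1-|z_i^Tb|\bigr)\ge m-1-\frac{n+m\varepsilon}\lambda=:\alpha .
\]
Lemma~\ref{lem:mirror} now gives $\gamma(K)\ge\frac12(\lambda m-n-m\varepsilon)=\frac{m-n}2-m\varepsilon$.
\end{proof}

\section{The Question of Brandenberg, Gonz\'alez Merino, Jahn, and Martini}

In normed planes, every complete body is of constant width \cite{eggleston}. The following theorem thus settles the question of \cite{bgjm} in all dimensions.

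\begin{theorem}[Complete and reduced does not imply constant width]\label{theo:counter}
For every $d\ge3$, there are a polytope $K\in\CC_0^d$ with $2d$ vertices and a $0$-symmetric polytope $C\in\CC_0^d$ such that $K$ is complete and reduced with respect to $C$ and
\[
\frac{D(K,C)}{w(K,C)}=\frac{16}{15}.
\]
In particular, $K$ is not of constant width.
\end{theorem}

\begin{proof}
Take $K:=T$ for $d=3$ and $K:=T_d$ for $d\ge4$. By Lemmas~\ref{lem:prism} and~\ref{lem:bipyramid}, Theorem~\ref{theo:gap} applies with $\rho=\frac{16}{15}$.
\end{proof}

\begin{remark}[The norm in dimension three]
In the notation of Lemma~\ref{lem:prism}, the unit ball for $K=T$ is
\[
C=\tfrac{16}{15}(T-T)\cap\bigl\{x\in\R^3:\ |x_3|\le2,\ \ |f_i^Tx|\le8,\ \ |g_i^Tx|\le8\ \text{ for } i\in[3]\bigr\}.
\]
\end{remark}

\section{An Inequality between Diameter and Width}

Next we determine the best substitute for the implication that has just been disproved. With $\le$ in place of $<$, the inequality below is the one known for all complete bodies \cite{bdg}. The main content of the theorem is its second part.

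\begin{theorem}[Diameter-width ratio of complete and reduced bodies]\label{theo:sharp}
Let $K\in\CC_0^d$ be complete and reduced with respect to $C$. Then either $K$ is a homothet of $C$, or
\begin{equation}\label{eq:main}
\frac{D(K,C)}{w(K,C)}<\frac{s(K)+1}2 .
\end{equation}
No further restriction holds in terms of $s(K)$ alone: for all $\sigma>1$, $\rho\in[1,\frac{\sigma+1}2)$, and $d\ge9\sigma+11$, there are polytopes $K,C\in\CC_0^d$ such that $K$ is complete and reduced with respect to $C$, $s(K)=\sigma$, and $D(K,C)/w(K,C)=\rho$.
\end{theorem}

\begin{proof}
We may assume that $K$ is Minkowski centered and $D(K,C)=1$. By Lemma~\ref{lem:inball}, $K$ contains $B:=\frac1{1+s(K)}C$. If $K\ne B$, then reducedness gives
\[
w(K,C)>w(B,C)=\frac2{1+s(K)},
\]
which is \eqref{eq:main}.

For the second part, let $m:=\lfloor3\sigma\rfloor+4$ and $n:=d-m+1$. Then $n\ge2m$, since $3m-1\le9\sigma+11\le d$. Choose $\lambda\in[\max\{\frac12,\frac1\sigma\},1)$ with $\lambda\frac{1+\sigma}2\ge\rho$. The polytope $K$ from Lemma~\ref{lem:sigma} has dimension $d$, asymmetry $\sigma$, and gap at least $\rho$. Theorem~\ref{theo:gap} provides $C$.
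\end{proof}

A body with $s(K)=1$ cannot satisfy \eqref{eq:main}. Hence we obtain the full range of the two parameters.

\begin{corollary}[The asymmetry-ratio diagram]
As $K$ ranges over the complete and reduced bodies of all finite-dimensional normed spaces, the pairs $\bigl(s(K),D(K,C)/w(K,C)\bigr)$ form exactly the set
\[
\{(1,1)\}\cup\Bigl\{(\sigma,\rho):\ \sigma>1,\ 1\le\rho<\frac{\sigma+1}2\Bigr\}.
\]
\end{corollary}

\section{Richter's Inequality}

We close by returning from the asymmetry to the dimension. Let $\rho_d$ be the supremum of $D(K,C)/w(K,C)$ over all $K\in\CC_0^d$ and all gauge bodies $C$ for which $K$ is complete and reduced. The question of \cite{bgjm} asks whether $\rho_d=1$, while Richter's inequality \cite{richter} gives $\rho_d\le\frac{d+1}2$. It is the latter that has the right asymptotics.

\begin{theorem}[Asymptotic tightness of Richter's inequality for reduced bodies]\label{theo:dimension}
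For every $d\ge3$,
\[
\max\Bigl\{\frac{16}{15},\ \frac{d-1}2-\sqrt d\Bigr\}\le\rho_d\le\frac{d+1}2 .
\]
In particular, $\rho_d/d\to\frac12$ as $d\to\infty$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{theo:sharp} and $s(K)\le d$, and $\rho_d\ge\frac{16}{15}$ is Theorem~\ref{theo:counter}. For the remaining bound, let $n:=\lceil\sqrt d\,\rceil$ and $m:=d+1-n$. Then $n\ge2$, $2\le m\le n^2$, and
\[
\frac{m-n}2=\frac{d+1}2-\lceil\sqrt d\,\rceil>\frac{d-1}2-\sqrt d .
\]
For small $\varepsilon$, Lemma~\ref{lem:doubled} therefore yields a polytope $K\in\CC_0^d$ with $\gamma(K)\ge\frac{d-1}2-\sqrt d$. We apply Theorem~\ref{theo:gap} with $\rho=\gamma(K)$.
\end{proof}

The exact value of $\rho_d$ for a fixed $d\ge3$ is not determined here, and we do not know whether the loss of order $\sqrt d$ is necessary. Some loss seems natural, since the bodies of asymmetry $d$ are the simplices, and these have gap $1$.

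\end{document}
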